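\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\occ}{\operatorname{occ}}

\title{Reconstructing words in few rounds of factor queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the reconstruction of an unknown word of length $n$, over a fixed alphabet, from queries on the existence of factors (or substrings) that are asked in parallel rounds.
D.~Margaritis and S.~S.~Skiena showed in 1995 that $O(\log^2 n)$ rounds of $n$ queries are enough.
We prove that the optimal number of rounds is $\Theta(\log n\log\log n)$ for deterministic strategies and $\Theta(\log n)$ for randomized strategies.
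More generally, we determine both quantities up to a constant factor for every number $Q\ge n$ of queries per round.
\end{abstract}

\section{Introduction}

When an object is identified by experiments, many of them can often be run at once, and what matters is how many times one has to wait for the results.
Sequencing by hybridization raises this question for words.
A word $u$ is a \emph{factor} of a word $w$ if $w=pus$ for some words $p$ and $s$.
In the model of S.~S.~Skiena and G.~Sundaram \cite{SS}, a player has to find an unknown word $w$ of known length $n$ by asking queries ``Is $u$ a factor of $w$?''.
Over a fixed alphabet, $\Theta(n)$ queries are necessary and sufficient if they are asked one at a time \cite{SS}.
Sharper bounds are known for randomized strategies \cite{ITT}, for periodic words \cite{AAGM} and for compressible words \cite{FPV}.

D.~Margaritis and S.~S.~Skiena \cite{MS} introduced the parallel version of this game.
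In each \emph{round} the player submits at most $Q$ queries, chosen according to the answers of the earlier rounds.
Let $D(n,Q)$ be the least number of rounds in which a deterministic strategy finds every word of length $n$.
Let $R(n,Q)$ be the corresponding quantity for randomized strategies that always return the right word, where we count the expected number of rounds on the worst word. Thus $R(n,Q)\le D(n,Q)$.
By repeatedly doubling the length of the known factors, Margaritis and Skiena obtained $O(\log n)$ rounds with $O(n^2)$ queries per round, and $O(\log^2 n)$ rounds with $n$ queries per round.
This leaves open how many rounds a linear number of queries per round really requires, and in particular whether $O(\log n)$ rounds suffice.

Later improvements concern typical words.
A.~Frieze and B.~Halld\'orsson \cite{FH} treated random words with more informative answers, and D.~Tsur \cite{Tsur} proved that almost all words can be reconstructed in $\log^* n$ rounds of $O(n)$ queries.
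For arbitrary words, we know of no improvement of the bound $O(\log^2 n)$ (see the discussions in \cite{AAGM,ITT}), and of no logarithmic lower bound.

We solve the problem for every $Q\ge n$. If $Q=qn$ with $1\le q\le n$, we prove that
\begin{equation}\label{eq:main}
D(n,Q)=\Theta\left(\log n\cdot\log\left(2+\frac{\log n}{\log (2q)}\right)\right)
\qquad\text{and}\qquad R(n,Q)=\Theta(\log n)\,.
\end{equation}
In particular $D(n,n)=\Theta(\log n\log\log n)$.
So $O(\log n)$ rounds of $n$ queries suffice for a randomized player, whereas a deterministic player needs $n^{1+\Omega(1)}$ queries per round to be as fast.
If $Q\ge n^2$, we prove that both $D(n,Q)$ and $R(n,Q)$ are
\begin{equation}\label{eq:large}
\Theta\left(1+\frac{\log n}{\log(\log Q/\log n)}\right)\,.
\end{equation}

Section~\ref{sec:det} gives the deterministic upper bounds (Theorem~\ref{T:det} and Proposition~\ref{P:large}).
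As in \cite{MS}, the length of the known factors grows geometrically.
The saving comes from extending only a sparse set of factors, so that many queries are available for each of them.
We select these factors by standard methods: deterministic coin tossing \cite{CV,MSU}, and random minimizers and synchronizing sets \cite{SWA,KK}.
Section~\ref{sec:rand} gives the randomized upper bound (Theorem~\ref{T:rand}).
There, a sample first reveals the factors that have many extensions, and the remaining factors are then glued together in parallel.
Section~\ref{sec:low} gives the matching lower bounds (Theorems~\ref{T:lowrand} and~\ref{T:lowdet}).

Throughout, the alphabet $\mathcal A$ has a fixed cardinality $k\ge2$, implicit constants depend only on $k$, and $n$ is large enough.
Logarithms are in base $2$, and $\log^*$ is the iterated logarithm.
We write $\varepsilon$ for the empty word and $\#S$ for the cardinality of a set $S$.
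The number of occurrences of $x$ as a factor of $w$ is $\occ(x)$, and $\occ(M)=\sum_{x\in M}\occ(x)$ for a set $M$.
A word has \emph{period} $\pi\ge1$ if any two of its letters at distance $\pi$ are equal.
We describe strategies in terms of \emph{batches}, that is, rounds of unrestricted size.
A procedure with $r$ batches and $N$ queries in total can be carried out in at most $r+N/Q$ rounds, by splitting each batch.

\section{Deterministic strategies}\label{sec:det}

This section is devoted to the following upper bound.

\begin{theorem}\label{T:det}
If $Q=qn$ with $1\le q\le n$, then
$$D(n,Q)=O\left(\log n\cdot\log\left(2+\frac{\log n}{\log (2q)}\right)\right)\,.$$
\end{theorem}

Suppose that we know the factors of length $\ell$, except perhaps near the ends of $w$.
We select some factors, called anchors, that have roughly $n/\ell$ occurrences in total.
To reach length about $3\ell/2$, it is enough to find out which left extension of an anchor goes with which right extension (Lemma~\ref{L:stage}).
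This is done by a search whose branching factor is a power of $\ell$, and which therefore takes $O(\log n/\log \ell)$ batches.
Summing over the successive lengths gives a harmonic series.

We begin with the search.
Splitting candidates according to their prefixes is usual in this setting \cite{SS,MS,FPV}.
We need a version that returns all the valid candidates, at a cost proportional to a number of occurrences.

\begin{lemma}\label{L:search}
Let $x$ be a known nonempty factor of $w$, and let $C$ be a set of at most $N$ words of length at most $\ell$, where $N,\ell\ge1$.
Let $B\ge2$ be a real number and $d=1+\lfloor\log_B N\rfloor$.
All the prefixes $v$ of words of $C$ such that $xv$ is a factor of $w$ can be found with $O(d)$ batches and
$O\big(\occ(x)(dB\sqrt\ell+\ell)\big)$ queries.
The symmetric statement holds for left extensions.
\end{lemma}

\begin{proof}
We may assume that $C$ is nonempty. Let $T$ be the tree of the prefixes of the words of $C$.
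For $v\in T$, let $\omega(v)$ be the number of words of $C$ with prefix $v$, and call $\lfloor\log_B\omega(v)\rfloor$ the \emph{rank} of $v$.
The rank takes at most $d$ values and does not increase along a branch.
A \emph{piece} is a maximal connected set of nodes of equal rank, and its \emph{head} is its shortest word.
In a piece of rank $i$, the head satisfies $\omega<B^{i+1}$, while the maximal nodes satisfy $\omega\ge B^i$ and are prefixes of disjoint sets of words.
So a piece is a union of fewer than $B$ paths starting at its head.

Call $v$ \emph{valid} if $xv$ is a factor of $w$.
We process a piece with a valid head as follows.
On each of its paths, the valid nodes form an initial segment.
We find this segment with two batches of $O(\sqrt\ell)$ queries, first testing every $\lceil\sqrt\ell\,\rceil$-th node and then the nodes still undecided.
In a third batch, we test all the children of the valid nodes of the piece.
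This reveals which of the pieces immediately below have a valid head.

Starting from the root, we process the pieces with a valid head one generation at a time.
There are at most $d$ generations.
Within a generation no head is a prefix of another, so at most $\occ(x)$ heads are valid.
Hence the searches along paths use $O(\occ(x)dB\sqrt\ell)$ queries.
There are at most $\occ(x)$ valid nodes of each length, so the third batches use at most $k(\ell+1)\occ(x)$ queries in total.
\end{proof}

An \emph{$\ell$-anchor} is a nonempty factor $a$ of $w$ given with two nonempty sets of words $P_a$ and $S_a$ such that $pa$ and $as$ are factors of $w$ for all $p\in P_a$ and $s\in S_a$.
We require that the words of $P_a$ have a common length, at most $\ell$, and likewise for $S_a$.
In particular each of these sets has at most $n$ elements.
To \emph{resolve} the anchor is to find all the pairs $(p,s)\in P_a\times S_a$ such that $pas$ is a factor of $w$.
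In a \emph{family} of anchors the words $a$ are distinct, and the \emph{weight} of the family is $\sum_a\occ(a)$.

\begin{corollary}\label{C:resolve}
Let $B\ge2$ and $d=1+\lfloor\log_B n\rfloor$.
A family of $\ell$-anchors of weight $z$ can be resolved with $O(d)$ batches and $O\big(z(dB\sqrt\ell+\ell)\big)$ queries.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:search} with $x=pa$ and $C=S_a$, in parallel for all $a$ and all $p\in P_a$.
The bound follows from $\sum_{p\in P_a}\occ(pa)\le\occ(a)$.
\end{proof}

The choice of anchors depends on an integer $g\ge1$, and periodic parts of $w$ need a separate treatment.
A word is \emph{repetitive} if it has length at least $3g$ and a period at most $g$.
It is \emph{aperiodic} if none of its factors is repetitive.
A \emph{$g$-marker set} is a set $M$ of nonempty aperiodic words of length at most $7g$ such that every aperiodic word of length $7g$ has a factor in $M$.

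\begin{lemma}\label{L:markers}
If $\log n\le g\le n$, there is a $g$-marker set $M$, independent of $w$, such that $\occ(M)=O(n\log^* n/g)$.
\end{lemma}

This is an application of deterministic coin tossing, and we prove it in Appendix~\ref{app:markers}.
For the periodic parts, define a \emph{left break} to be a word $bx$, with $b$ a letter, such that $x$ is repetitive of length $3g$ and $bx$ is not repetitive.
\emph{Right breaks} are defined symmetrically.
A \emph{framed run} is a word $brb'$, with $b$ and $b'$ letters, such that $r$ is repetitive but $br$ and $rb'$ are not.

\begin{lemma}\label{L:runs}
The following statements and their mirror images hold.
\begin{enumerate}
\item If $x$ has length at least $2g$ and a period at most $g$, then there is exactly one letter $b$ such that $bx$ has a period at most $g$.
\item Every framed run begins with a left break. At most $k$ framed runs of a given length begin with a given left break.
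\item Left breaks have at most $n/g$ occurrences in $w$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_1x_2\cdots$. For $\pi\le g$, the word $bx$ has period $\pi$ if and only if $x$ has period $\pi$ and $b=x_\pi$.
If $\pi,\pi'\le g$ are periods of $x$, then $x_\pi=x_{\pi+\pi'}=x_{\pi'}$. This proves item~1.

Let $brb'$ be a framed run and let $x$ be the prefix of length $3g$ of $r$.
The letter $c$ such that $cr$ is repetitive is also the unique letter such that $cx$ is repetitive.
As $b\ne c$, the word $bx$ is a left break.
By the mirror image of item~1, $r$ is determined by $x$ and $|r|$. This proves item~2.

Suppose that left breaks $bx$ and $b'x'$ occur at positions $i<i'\le i+g$.
Then $x$ and $x'$ overlap in a prefix $y$ of $x'$ of length at least $2g$, and $b'y$ is a factor of $x$.
So $b'y$ has a period at most $g$.
By item~1, $b'$ is the letter that extends $x'$ to a repetitive word, a contradiction.
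Hence occurrences of left breaks are more than $g$ apart. As they have length $3g+1$, item~3 follows.
\end{proof}

The \emph{margin} of an occurrence in $w$ is the smaller of the numbers of letters before it and after it.
A \emph{$g$-dictionary} is a set of factors of $w$ of length $14g$ that contains every factor of this length having an occurrence with margin at least $30g$.
It has at most $n$ elements.

\begin{lemma}\label{L:stage}
Let $g\ge22$, and suppose that we know a $g$-dictionary $G$ and a $g$-marker set $M$.
With one batch of $O(n)$ queries, we can build a family of $14g$-anchors of weight at most $\occ(M)+n/g$ such that, once it is resolved, we know a $\lfloor3g/2\rfloor$-dictionary.
\end{lemma}

\begin{proof}
The batch contains two kinds of queries.

First, consider each word $u_2u_3\in G$ with $|u_2|=|u_3|=7g$ such that $u_2$ is not aperiodic.
Let $x$ be the leftmost occurrence in $u_2$ of a repetitive word of length $3g$.
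By Lemma~\ref{L:runs}, there is at most one word $u_1$ of length $7g$ such that the prefix of $u_1u_2$ ending with $x$ is repetitive. If it exists, we query $u_1u_2u_3$.
Similarly, for each $u_1u_2\in G$ with $u_2$ not aperiodic, and with the same definition of $x$, we query the word $u_1u_2u_3$ of length $21g$, if any, whose suffix starting with $x$ is repetitive.
This makes at most $2n$ queries.

Second, consider each word of $G$ of the form $pf$ with $f$ a left break.
We query $pa$ for every framed run $a$ of length at most $21g$ that begins with $f$.
By Lemma~\ref{L:runs}, there are at most $n/g$ such words in $G$, so this makes at most $21kn$ queries.
Let $P_a$ be the set of the words $p$ that receive a positive answer; they all have length $11g-1$.
We obtain a set $S_a$ symmetrically, from the words of $G$ that begin with a right break.

The anchors are these framed runs, together with the words $a\in M$, for which we set $P_a=\{p: pa\in G\}$ and $S_a=\{s: as\in G\}$.
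We discard any $a$ for which $P_a$ or $S_a$ is empty.
At most one framed run starts at each position of $w$, since none is a proper prefix of another.
So the weight is at most $\occ(M)+n/g$.

Let $g'=\lfloor3g/2\rfloor$. After resolving the anchors, let $G'$ be the set of factors of length $14g'$ of the words known to be factors of $w$.
We show that $G'$ is a $g'$-dictionary.
An occurrence of length $14g'$ and margin at least $30g'$ is contained in an occurrence of a word $u$ of length $21g$ and margin at least $30g'-7\ge44g$.
Every factor of length $14g$ that overlaps this occurrence belongs to $G$.
Write $u=u_1u_2u_3$ with $|u_1|=|u_2|=|u_3|=7g$.

If $u_2$ is aperiodic, it contains an occurrence of some $a\in M$.
Let $pa$ and $as$ be the factors of $w$ of length $14g$ that respectively end and start with this occurrence.
They belong to $G$, so the factor $pas$ is found when $a$ is resolved. It contains $u$.

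Otherwise, let $x$ be as above, and extend it to a maximal repetitive factor $r$ of $u$.
If $r$ reaches an end of $u$, then $u$ was a query of the first kind.
If not, $r$ and its two neighbouring letters form a framed run $a$ inside $u$.
The left break $f$ that begins $a$ ends no later than $x$, hence within $u_1u_2$.
So the factor $pf$ of $w$ of length $14g$ that ends with this break starts no later than $u$.
It belongs to $G$, and thus $p\in P_a$.
Symmetrically, $a$ is followed by a word $s\in S_a$ that ends no earlier than $u$.
Again the factor $pas$ is found and contains $u$.
\end{proof}

From now on, let $g_0=\lceil\log n\rceil$ and $g_{j+1}=\lfloor3g_j/2\rfloor$, and let $J$ be the largest index such that $g_J\le n/100$.
We have $\frac43g_j\le g_{j+1}\le\frac32g_j$, so $J=O(\log n)$ and $g_J>n/150$.

\begin{lemma}\label{L:finish}
If we know a $g_j$-dictionary for every $j\in\{0,\ldots,J\}$, then $w$ can be found with $O(\log n)$ batches of at most $n$ queries.
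\end{lemma}

As in \cite{SS}, we extend a single factor as far as possible to the right and then to the left, here using dictionary words of decreasing lengths.
Appendix~\ref{app:finish} contains the proof.
We can now assemble the strategy.

\begin{proof}[Proof of Theorem~\ref{T:det}]~

\textbf{Phase 1}.
From the factors of length $i$, one batch of at most $kn$ queries gives the factors of length $i+1$.
So we obtain all the factors of length $14g_0$, and hence a $g_0$-dictionary, in $O(\log n)$ rounds.

\textbf{Phase 2}.
For $j=0,\ldots,J-1$, we pass from a $g_j$-dictionary to a $g_{j+1}$-dictionary.
Let $\ell=14g_j$.
Lemmas~\ref{L:markers} and~\ref{L:stage} give a family of $\ell$-anchors of weight $O(n\log^*n/\ell)$.
We resolve it by Corollary~\ref{C:resolve} with $B=q\ell^{1/4}$. The corresponding value of $d$ is
$$d_j=O\left(1+\frac{\log n}{j+\log(2q)}\right)\,.$$
Since $\ell\ge\log n$, the number of queries is
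$$O\left(n\log^*n\cdot(d_jq\ell^{-1/4}+1)\right)=O(d_jQ+n\log^*n)\,.$$
So this step takes $O(d_j+(\log^*n)/q)$ rounds, and the whole phase takes
$$O\left(\log n\cdot\log\left(2+\frac{\log n}{\log(2q)}\right)+\frac{\log n\cdot\log^*n}{q}\right)$$
rounds.
The second term can be dropped: it is $O(\log n)$ if $q\ge\log n$, and otherwise the first term is $\Omega(\log n\log\log n)$.

\textbf{Phase 3}.
We find $w$ in $O(\log n)$ more rounds by Lemma~\ref{L:finish}.
\end{proof}

For $Q\ge n^2$, a direct extension of the doubling strategy of \cite{MS} will turn out to be optimal.

\begin{proposition}\label{P:large}
If $Q\ge n^2$ and $t=\lfloor\log Q/\log n\rfloor$, then $D(n,Q)\le1+\lceil\log n/\log t\rceil$.
\end{proposition}

\begin{proof}
One round gives the factors of length $1$.
A word of length $\min(t\ell,n)$ is determined by $t$ of its factors of length $\ell$, taken at fixed positions.
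So once the factors of length $\ell$ are known, there are at most $n^t\le Q$ candidates of length $\min(t\ell,n)$, and one round tests them all.
\end{proof}

\section{Randomized strategies}\label{sec:rand}

We now let the player toss coins. The word $w$ is arbitrary, but it is fixed before the game starts.

\begin{theorem}\label{T:rand}
There is a randomized strategy that always finds $w$, asks at most $n$ queries per round, and uses $O(\log n)$ rounds in expectation for every word $w$ of length $n$.
\end{theorem}

We keep the three phases of the previous section and change two ingredients.
Random markers remove the factor $\log^*n$ (Lemma~\ref{L:randmarkers}).
More importantly, anchors can be resolved in $O((\log n/\log\ell)^{3/4})$ batches (Lemma~\ref{L:randresolve}), and these quantities sum to $O(\log n)$.
The marker construction below is the one used for synchronizing sets in \cite{KK}.

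\begin{lemma}\label{L:randmarkers}
For every $g\ge1$ there is a random $g$-marker set $M$, independent of $w$, such that $\mathbb E[\occ(M)]\le2n/g$.
\end{lemma}

\begin{proof}
Order the words of length $3g$ uniformly at random.
Let $M$ be the set of aperiodic words of length $4g$ whose least factor of length $3g$ is a prefix or a suffix.
In an aperiodic word of length $4g$, the $g+1$ factors of length $3g$ are distinct, because two equal ones would have a period at most $g$.
Such a word thus belongs to $M$ with probability $2/(g+1)$, which gives the bound.

In an aperiodic word of length $7g$, let $i\in\{0,\ldots,2g\}$ be a position at which the factor of length $3g$ is least.
If $i\le g$, the factor of length $4g$ starting at $i$ belongs to $M$. Otherwise, the one starting at $i-g$ does.
\end{proof}

To resolve an anchor faster, we cut its right extensions into $K$ parts, treat the parts simultaneously, and merge the results along a binary tree.
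Merging two overlapping factors is cheap when their overlap has few left extensions.
A random sample tells us how much left context must be kept for this to hold.
The sampling argument is the usual one for $\varepsilon$-nets \cite{HW}.

\begin{lemma}\label{L:randresolve}
Let $\ell$ be an integer with $\log n\le\ell\le n$, and let $d=\lceil\log n/\log\ell\rceil$.
A family of $\ell$-anchors of weight $z$ can be resolved, without error, with an expected number of $O(d^{3/4})$ batches and an expected number of $O(z\ell d^{3/4})$ queries.
\end{lemma}

\begin{proof}
Let $K$ be the power of $2$ such that $\sqrt d\le K<2\sqrt d$, and let $\Lambda=\ell^K$.
Then $\Lambda\ge\ell$ and $\Lambda^K\ge n$.
The anchors are treated in parallel, and we describe the procedure for one anchor $a$.

Let $L$ be the set of suffixes of the words of $P_a$, and $T$ the set of prefixes of the words of $S_a$.
Each has at most $2n^2$ elements.
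A pair $(y,v)\in L\times T$ is \emph{present} if $yav$ is a factor of $w$.

For $v\in T$, let $\omega(v)$ be the number of words of $S_a$ with prefix $v$.
For $0\le i<K$, let $T_i$ be the set of words $v\in T$ that satisfy $\omega(v)\le\Lambda^{K-i}$ and have no proper prefix with this property. Let $T_K=S_a$.
Then $T_0=\{\varepsilon\}$, no word of $T_i$ is a prefix of another one, and for $i\le j$ each $v\in T_j$ has exactly one prefix in $T_i$. We denote this prefix by $v^{(i)}$.
Moreover,
\begin{equation}\label{eq:degree}
\text{each $u\in T_i$ is a prefix of at most $k\ell\Lambda$ words of $T_{i+1}$.}
\end{equation}
For $i=K-1$, this follows from $\omega(u)\le\Lambda$, and it is clear if $u\in T_{i+1}$.
In the remaining case, each of these words is obtained by adding a letter to a word $v$ with prefix $u$ such that $\omega(v)>\Lambda^{K-i-1}$, and there are fewer than $\Lambda$ such words $v$ of each length.

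\textbf{Step 1: sampling}.
Sample each word of $L$ independently with probability $1/\Lambda$.
Let $z'$ be the sum of $\occ(ya)$ over the sampled words $y$, so that $\mathbb E[z']\le(\ell+1)\occ(a)/\Lambda$.
For each sampled $y$, find all the present pairs $(y,v)$ by Lemma~\ref{L:search} with $x=ya$, $C=S_a$ and $B=\sqrt\Lambda$.
This takes $O(K)$ batches and $O(z'K\Lambda)$ queries.

Call $(y,v)\in L\times T$ \emph{covered} if $y$ is a suffix of a sampled word $y'$ such that $(y',v)$ is present.
We know which pairs are covered.
A covered pair remains covered if $y$ is replaced by a suffix or $v$ by a prefix.
Call $(y,v)$ \emph{critical} if it is uncovered and $(y',v)$ is covered for every proper suffix $y'$ of $y$.
If $(y,v)$ is uncovered, then $y$ has exactly one suffix $y'$ such that $(y',v)$ is critical.

The sample is \emph{good} if, for every uncovered pair $(y,v)$, there are at most $10\Lambda\ln n$ words $y'\in L$ with suffix $y$ such that $(y',v)$ is present.
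A pair with more such words is uncovered with probability at most $(1-1/\Lambda)^{10\Lambda\ln n}\le n^{-10}$.
So the sample is good with probability at least $1-4n^{-6}$.

For $0\le i\le j\le K$, define
$$E_{i,j}=\{(y,v)\in L\times T_j:\ (y,v)\text{ is present and }(y,v^{(i)})\text{ is critical}\}\,.$$
An occurrence of $a$ is followed by at most one $v\in T_j$, and is then preceded by at most one $y$ such that $(y,v^{(i)})$ is critical. Therefore
\begin{equation}\label{eq:weight}
\sum_{(y,v)\in E_{i,j}}\occ(yav)\le\occ(a)\,.
\end{equation}
We are going to compute $E_{0,K}$. In the rest of the proof, a \emph{search} is an application of Lemma~\ref{L:search} with $B=\ell^{1/4}$.

\textbf{Step 2: the sets $E_{i,i}$ and $E_{i,i+1}$}.
The set $L\times T_i$ contains at most $(\ell+1)z'$ covered pairs.
A critical pair either has $y=\varepsilon$, in which case it is present, or comes from a covered pair by adding one letter on the left.
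So one batch of $O(z'K\ell)$ queries determines all the sets $E_{i,i}$.

A pair $(y,v)\in L\times T_{i+1}$ belongs to $E_{i,i+1}$ if and only if it is present and $(y,v^{(i)})\in E_{i,i}$.
For every $i<K$ and every $(y,u)\in E_{i,i}$, we search to the right of $yau$ with $C=\{c: uc\in T_{i+1}\}$.
These searches run in parallel and give all the sets $E_{i,i+1}$.
By \eqref{eq:degree}, each has at most $k\ell\Lambda$ candidates.

\textbf{Step 3: merging}.
Suppose that $E_{i,j}$ and $E_{j,t}$ are known, with $i<j<t$.
For every $(y',v)\in E_{j,t}$, we search to the left of $y'av$ with
$$C=\{c:\ (cy',v^{(j)})\in E_{i,j}\}\,,$$
and we keep the present pairs $(cy',v)$ with $c\in C$.
They belong to $E_{i,t}$.
Conversely, let $(y,v)\in E_{i,t}$. Then $(y,v^{(j)})\in E_{i,j}$.
This last pair is uncovered, because $(y,v^{(i)})$ is.
So $y$ has a suffix $y'$ such that $(y',v^{(j)})$ is critical, and $(y',v)\in E_{j,t}$.
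Hence $(y,v)$ is found, and we have computed $E_{i,t}$.
If the sample is good, each search has at most $10\Lambda\ln n$ candidates, since $(y',v^{(j)})$ is uncovered.

Merging along a complete binary tree, we obtain $E_{0,K}$ after $K-1$ merges arranged in $\log K$ parallel layers.

\textbf{Step 4: completing on the left}.
The present pairs $(p,s)\in P_a\times S_a$ with $p$ sampled are known from Step~1.
If $p\in P_a$ is not sampled, then $(p,\varepsilon)$ is uncovered, because $p$ has maximal length in $L$.
So if $(p,s)$ is present, then $(y,s)\in E_{0,K}$ for some suffix $y$ of $p$.
We therefore finish by searching to the left of $yas$ with $C=\{c: cy\in P_a\}$, for every $(y,s)\in E_{0,K}$.
If the sample is good, there are again at most $10\Lambda\ln n$ candidates, since $(y,\varepsilon)$ is uncovered and $(p,\varepsilon)$ is present for all $p\in P_a$.

The result is correct whatever the sample, and it remains to count.
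Step~1 and the first batch of Step~2 use $O(K)$ batches and, in expectation, $O(K\ell\occ(a))$ queries.
The searches form $2K$ groups: $K$ in Step~2, $K-1$ in Step~3 and one in Step~4.
By \eqref{eq:weight}, the starting words of a group have at most $\occ(a)$ occurrences in total.
If the sample is good, every search has $O(\ell\Lambda)=O(\ell^{K+1})$ candidates, and so takes $O(K)$ batches.
Thus, if the samples of all the anchors are good, the searches use
$$O(K\log(2K))\text{ batches}\qquad\text{and}\qquad O\big(zK(K\ell^{3/4}+\ell)\big)\text{ queries}\,.$$
Since $K<2\sqrt d$ and $d\le\ell$, these bounds are $O(d^{3/4})$ and $O(z\ell d^{3/4})$.
There are at most $n^2$ anchors, so the probability that some sample is not good is at most $4n^{-4}$.
Even then no search has more than $n$ candidates, and the two bounds grow by a factor $O(\log n)$ at most.
This does not change the order of the expectations.
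\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rand}]
Phases~1 and~3 of the proof of Theorem~\ref{T:det} take $O(\log n)$ rounds of $n$ queries.
In step $j$ of Phase~2, let $\ell=14g_j$ and apply Lemma~\ref{L:stage} with a fresh marker set from Lemma~\ref{L:randmarkers}.
The anchors have expected weight $O(n/\ell)$.
We resolve them by Lemma~\ref{L:randresolve}, in which $d=O(\log n/(j+1))$.
In expectation this takes $O(d^{3/4})$ batches and $O(nd^{3/4})$ queries, hence $O(d^{3/4})$ rounds.
The expected number of rounds in Phase~2 is therefore
$$O\Bigg(\sum_{j=1}^{J}\left(\frac{\log n}{j}\right)^{3/4}\Bigg)=O\left((\log n)^{3/4}J^{1/4}\right)=O(\log n)\,,$$
as claimed.
\end{proof}

\section{Lower bounds}\label{sec:low}

The two results of this section show that all the previous strategies are optimal up to a constant factor.
Their proofs use only binary words.

\begin{theorem}\label{T:lowrand}
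If $Q\ge n^2$, then
$$R(n,Q)=\Omega\left(1+\frac{\log n}{\log(\log Q/\log n)}\right)\,.$$
Consequently, $R(n,Q)=\Omega(\log n)$ for all $Q\le n^2$.
\end{theorem}

\begin{theorem}\label{T:lowdet}
If $Q=qn$ with $1\le q\le n$, then
$$D(n,Q)=\Omega\left(\log n\cdot\log\left(2+\frac{\log n}{\log (2q)}\right)\right)\,.$$
\end{theorem}

In both proofs, $w$ is built from left to right out of blocks of increasing length, each block being a concatenation of blocks of the previous level.
At each level we include all the triples of blocks in $w$, so that short queries say nothing about the next level.
This costs the player one round per level.
Against a deterministic player, an adversary can also delay the choice of the next blocks by inserting some of the queries into $w$ (Lemma~\ref{L:level}).

Let $\ell_0=\lfloor(\log n)/5\rfloor$, $m=2^{\ell_0}$ and $Y_0=\{0,1\}^{\ell_0}$. Then $n^{1/6}\le m\le n^{1/5}$.
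If $V$ is a nonempty set of words of length $L$, then a factor of length at most $2L$ of a word of $V^*$ is a factor of a word of $V^3$, and a factor of length at least $2L$ contains a word of $V$.
This lets us control the factors created by appending blocks.

\begin{lemma}\label{L:tail}
Let $V$ be a set of words of length $L$, let $W$ be a word with a suffix in $V^2$, and let $x\in V^*$.
Let $u$ be a factor of $Wx$ that is not a factor of $W$.
If $|u|\le2L$, then $u$ is a factor of a word of $V^3$.
If $|u|>2L$, then the suffix of length $2L$ of $u$ has a factor in $V$.
\end{lemma}

\begin{proof}
An occurrence of $u$ in $Wx$ ends in $x$.
So its last $\min(|u|,2L)$ letters lie in a suffix of $Wx$ that belongs to $V^*$, and the preceding remark applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lowrand}]
Let $t=\log Q/\log n\ge2$ and $K=\lceil6t\rceil+13$, so that $m^{K-1}\ge Qn^2$.
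Let $\ell_j=K^j\ell_0$, and let $r$ be the largest integer such that $\ell_r\le n^{1/5}$.
Then $r+1=\Omega(1+\log n/\log t)$.

For $j=1,\ldots,r$, choose a subset $Y_j$ of cardinality $m$ of $(Y_{j-1})^K$ uniformly at random. Its words have length $\ell_j$.
Let $W_j$ be the concatenation of all the words of $Y_j^3$ in lexicographic order, and let $U_j=W_1\cdots W_j$.
We have $|U_r|\le6\ell_rm^3\le6n^{4/5}$.
Finally, choose $y\in Y_r$ uniformly, and let $w$ be the prefix of length $n$ of $U_ryyy\cdots$.
For each $j$, the word $w$ begins with $U_j$ and is a prefix of a word of $U_jY_j^*$.

Consider a strategy that returns a guess after $r$ rounds, and fix its coins.
In an auxiliary game, we answer the queries of round $j$ as if the unknown word were $U_j$.
In this game, the queries of round $j$ depend only on $Y_1,\ldots,Y_{j-1}$.
By Lemma~\ref{L:tail}, the answer to such a query $u$ is correct for $w$ unless $|u|>2\ell_j$ and the suffix of length $2\ell_j$ of $u$ has a factor in $Y_j$.
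Given $Y_1,\ldots,Y_{j-1}$, a fixed word belongs to $Y_j$ with probability at most $m^{1-K}$.
So some answer of round $j$ is wrong with probability at most $Q(\ell_j+1)m^{1-K}\le1/n$.

Thus the auxiliary game and the real game coincide with probability at least $1-r/n$.
Given $Y_1,\ldots,Y_r$, the guess in the auxiliary game does not depend on $y$, so it equals $w$ with probability at most $1/m$.
Averaging over the coins, every strategy with $r$ rounds succeeds with probability at most $r/n+1/m<1/2$.
A strategy that never errs must therefore use more than $r$ rounds with probability at least $1/2$, and $R(n,Q)\ge(r+1)/2$.
The last assertion holds because $R(n,Q)$ is nonincreasing in $Q$.
\end{proof}

We now describe the adversary for deterministic strategies. Let $Q=qn$ with $1\le q\le n$, and let $K=48$.
At any time of the game, a pair $(W,V)$, made of a word and a set of words, is \emph{safe} if all the answers given so far are correct for every word of $WV^*$.
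If $(W,V)$ is safe, $x\in V^*$ and $V'\subseteq V^*$, then $(Wx,V')$ is safe too.

\begin{lemma}\label{L:level}
Let $\ell_0\le\ell\le n^{1/5}$, and let $B$ be the least power of $2$ that is at least $q\ell^4$.
Suppose that $(W,Y)$ is safe, where $Y$ consists of $m$ words of length $\ell$.
The adversary can answer $\lfloor\ell_0/(2\log B)\rfloor$ more rounds and reach a safe pair $(W',Y')$, where $Y'$ consists of $m$ words of length $K\ell$ and $|W'|=|W|+O(n/\ell)$.
\end{lemma}

\begin{proof}
Let $L=K\ell$.
The adversary first appends to $W$ all the words of $Y^3$, which adds $3\ell m^3\le3n^{4/5}\le3n/\ell$ letters.
It then maintains a set $X\subseteq Y$ and a set $F$ of banned words such that $(W,V)$ is safe, where $V$ always denotes $X^K\setminus F$.
Initially $X=Y$ and $F=\emptyset$.

Call a query $u$ \emph{short} if $|u|\le2\ell$, \emph{long} if $|u|>2L$, and \emph{medium} otherwise.
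On receiving the queries of a round, the adversary acts as follows.
\begin{enumerate}
\item It splits $X$ into $B$ parts of equal size.
A medium query has at most $2L$ factors of length $\ell$, so there is a part in which at most $2LQ/B$ medium queries have a factor.
This part becomes the new $X$.
\item For each long query, it adds to $F$ all the factors of length $L$ of the suffix of length $2L$ of that query.
\item For each medium query that is still a factor of a word of $V^3$, it appends one such word to $W$. It then appends two more words of $V$.
\item It answers ``yes'' exactly to the queries that are factors of the new $W$.
\end{enumerate}

Let $t=\lfloor\ell_0/(2\log B)\rfloor$.
Since $m$ and $B$ are powers of $2$ and $B^t\le\sqrt m$, the $t$ splits are possible and $\#X\ge\sqrt m$ throughout.
So $\#X^K\ge m^{24}\ge n^4$, whereas $\#F\le tQ(L+1)\le n^3$.
In particular $V$ always has at least $m$ elements.

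Let us check that $(W,V)$ is safe after a round.
The set $V$ has only shrunk and only words of $V$ were appended, so the answers of earlier rounds remain correct.
Suppose that a query $u$ of the current round is a factor of a word of $WV^*$ but not of $W$.
By Lemma~\ref{L:tail} and item~2, $u$ is not long, and so it is a factor of a word of $V^3$.
By item~3, it is not medium.
Hence $u$ is a short factor of a word of $Y^*$, and thus a factor of a word of $Y^3$.
All these words occur in $W$, a contradiction.

A medium query that is a factor of a word of $V^3\subseteq X^*$ has a factor in $X$.
By item~1, the number of letters appended in one round is therefore at most
$$3L\cdot\frac{2LQ}{B}+2L\le\frac{6K^2n}{\ell^2}+2K\ell\,.$$
As $t\le\ell$, the $t$ rounds add $O(n/\ell+\ell^2)=O(n/\ell)$ letters.
We take for $W'$ the final value of $W$, and for $Y'$ any $m$ words of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lowdet}]
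Let $\ell_j=K^j\ell_0$, and let $h=\Theta(\log n)$ be the number of indices $j\ge0$ such that $\ell_j\le n^{1/5}$.
Starting from the safe pair $(\varepsilon,Y_0)$, apply Lemma~\ref{L:level} with $\ell=\ell_0,\ldots,\ell_{h-1}$ in turn.
(A strategy that stops early is regarded as asking empty rounds.)
We reach a safe pair $(W,Y)$ with $|W|=O(n/\ell_0)=o(n)$, in which the words of $Y$ have length at most $Kn^{1/5}$.
The prefixes of length $n$ of the words $Wyyy\cdots$, for $y\in Y$, are distinct and agree with all the answers.
So the player has not yet determined the unknown word.

Let $\beta=\log(2q)+4\log\log n$. At level $j$ we have $\log B\le\beta+23j$. Hence
$$D(n,Q)\ge\sum_{j=0}^{h-1}\left\lfloor\frac{\ell_0}{2(\beta+23j)}\right\rfloor
\ge\frac{\ell_0}{46}\ln\left(1+\frac{23h}{\beta}\right)-h\,.$$
By Theorem~\ref{T:lowrand}, we also have $D(n,Q)=\Omega(\log n)=\Omega(h)$. Together these bounds give
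$$D(n,Q)=\Omega\left(\log n\cdot\log\left(2+\frac{\log n}{\beta}\right)\right)\,.$$
If $2q\ge\log n$, then $\beta\le5\log(2q)$ and the theorem follows.
Otherwise $\beta\le5\log\log n$, and we obtain $\Omega(\log n\log\log n)$, which also implies the theorem.
\end{proof}

Theorems~\ref{T:det}, \ref{T:rand}, \ref{T:lowrand} and~\ref{T:lowdet} prove \eqref{eq:main}.
Proposition~\ref{P:large} and Theorem~\ref{T:lowrand} prove \eqref{eq:large}.

\section{Conclusion}

For every $Q\ge n$, the number of rounds needed to reconstruct a word of length $n$ from $Q$ factor queries per round is now known up to a constant factor.
Randomization saves a factor $\Theta(\log\log n)$ when $Q=n$, and at most a constant factor when $Q\ge n^{1+\delta}$ for a fixed $\delta>0$.
In both models, the worst case is far from the $\log^*n$ rounds that suffice for almost all words \cite{Tsur}.

The range $Q<n$ remains open.
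Our randomized strategy asks $O(n\log n)$ queries in expectation, while $O(n)$ queries are enough when they are asked one at a time.
We do not know whether $O(n)$ queries in total can be combined with $O(\log n)$ rounds, or with $O(\log n\log\log n)$ rounds in the deterministic case.
We have also assumed that the alphabet is fixed, and it would be interesting to find the exact dependence on $k$ when it grows with $n$.

\appendix

\section{Proof of Lemma~\ref{L:markers}}\label{app:markers}

We use the following form of the deterministic coin tossing of R.~Cole and U.~Vishkin \cite{CV}.
For every $c\ge2$, there are a positive integer $\tau=O(\log^*c)$ and a rule that selects a maximal independent set in any disjoint union of directed paths properly coloured with $c$ colours.
The decision for a vertex depends only on the coloured subpath within $\tau$ edges of it.

\begin{proof}[Proof of Lemma~\ref{L:markers}]
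Take $c=k^{3g}$, so that $\tau=O(\log^*n)$.
Let $t$ be the largest integer such that $\tau2^{t+1}\le g$.
Since $g\ge\log n$, we have $t\ge0$, and by maximality $2^t>g/(4\tau)$.

Let $x$ be an aperiodic word.
Colour each position of $I_0=\{0,\ldots,|x|-3g\}$ by the factor of length $3g$ that starts there.
Distinct positions at distance at most $g$ have distinct colours.
We define sets $I_0\supseteq I_1\supseteq\cdots\supseteq I_t$ such that the elements of $I_i$ are at least $2^i$ apart.
Given $I_i$ with $i<t$, join two of its elements, from left to right, if their distance is less than $2^{i+1}$.
Such elements are consecutive in $I_i$, so we get a properly coloured union of directed paths.
Let $I_{i+1}$ be the maximal independent set selected by the rule. Its elements are at least $2^{i+1}$ apart.

By maximality, every position of $I_0$ is within distance $2+4+\cdots+2^t<g$ of $I_t$.
Whether a position belongs to $I_t$ depends only on the coloured positions within distance $\tau(2+4+\cdots+2^t)<g$ of it.
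So, for $g\le j\le|x|-4g$, whether $j\in I_t$ depends only on the factor of length $5g$ starting at $j-g$.

Let $M$ be the set of aperiodic words of length $5g$ for which $g\in I_t$.
In an aperiodic word of length $7g$, some $j\in I_t$ lies within distance $g$ of position $2g$, and the factor of length $5g$ starting at $j-g$ belongs to $M$.
Hence $M$ is a $g$-marker set.

Suppose that two occurrences in $w$ of words of $M$ start at distinct positions less than $2^t$ apart.
They span an aperiodic word, since each of its factors of length $3g$ lies in one of the two occurrences.
For this word, $I_t$ contains two positions less than $2^t$ apart, which is impossible.
Thus $\occ(M)\le n/2^t+1=O(n\log^*n/g)$.
\end{proof}

\section{Proof of Lemma~\ref{L:finish}}\label{app:finish}

\begin{proof}[Proof of Lemma~\ref{L:finish}]
Let $G_j$ be the $g_j$-dictionary.
Since $n\ge74g_J$, the set $G_J$ is nonempty.
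Take $U\in G_J$. Then $|U|=14g_J\ge30g_j$ for all $j\le J-3$.

For $j=J-3,J-4,\ldots,0$, repeat the following operation.
Query $Uv$ for all $v\in G_j$, in one batch.
If some answer is positive, replace $U$ by one such word $Uv$; otherwise, move on to the next value of $j$.

When we leave level $j$, every occurrence of $U$ is followed by fewer than $44g_j$ letters.
Indeed, the next $14g_j$ letters would otherwise form an occurrence with margin at least $30g_j$, and hence a word of $G_j$.
So $U$ is extended at most $44g_j/(14g_{j-1})<5$ times at level $j-1$.
At level $J-3$, it is extended at most $n/(14g_{J-3})=O(1)$ times.
After level $0$, we extend $U$ one letter at a time for as long as possible, which takes at most $44g_0$ batches of $k$ queries.

After these $O(\log n)$ batches, every occurrence of $U$ ends at the last letter of $w$.
The same procedure, applied on the left, then extends $U$ to $w$.
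\end{proof}

\end{document}
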